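\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{question}[thm]{Question}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\writhe}{\operatorname{wr}}

\begin{document}
\title[Khovanov homology and exotic Mazur manifolds]
{A short proof that Khovanov homology distinguishes exotic Mazur manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nahm used Khovanov homology to distinguish an infinite family of exotic pairs of
Mazur manifolds. The proof rests on Ren's theorem on the Khovanov homology of the
torus links $T(n,n)$, on a cobordism map for surfaces in a punctured $\CP^2$, and
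on either Lee homology or skein lasagna modules. We give a proof that needs none
of these. They are replaced by the uniqueness of collars and by one linear
inequality, which we derive from the skein exact sequence. The examples, and the
explicit computations concerning them, are unchanged.
\end{abstract}

\maketitle

\section{Introduction}

Ren and Willis \cite{RW} showed that Khovanov homology detects exotic compact,
orientable $4$-manifolds, with no appeal to gauge theory or Floer theory. Nahm
\cite{N1} then did the same for Mazur manifolds, the contractible $4$-manifolds
built from $D^4$ with one $1$-handle and one $2$-handle. (For earlier examples
that rely on analysis, see \cite{AR,HMP}.) In this paper we simplify the proof of
Nahm's theorem.

Hayden and Sundberg \cite{HS} constructed knots $J_k$ with exotic pairs of slice
disks $\Sigma_k,\Sigma_k'\subset D^4$. Blow up each disk at one of its points,
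and let $W_k,W_k'$ be the exteriors of the resulting disks in
$X:=D^4\#\overline{\CP^2}$. These are the Mazur manifolds drawn in
\cite[Figure~1.1]{N1}.

\begin{thm}[{\cite[Theorem 1.1]{N1}}]\label{thm:main}
For every integer $k\ge1$, the Mazur manifolds $W_k$ and $W_k'$ are homeomorphic,
and Khovanov homology shows that there is no diffeomorphism between them, whether
orientation preserving or reversing.
\end{thm}

We deduce this in Section~\ref{sec:proof} from the following obstruction, which
is proved in Section~\ref{sec:kh} from the basic properties of Khovanov homology.

\begin{thm}\label{thm:blowup}
Let $\Sigma,\Sigma'\subset D^4$ be slice disks for a knot $J$, and let
$S,S'\subset X$ be their blow-ups. If $(X,S)$ and $(X,S')$ are diffeomorphic
rel~$\partial$, then the maps $Kh(\Sigma),Kh(\Sigma')\colon Kh(J)\to\Q$ have the
same kernel.
\end{thm}

The corresponding step of \cite{N1} has three layers. It quotes Ren's theorem
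\cite[Theorem~2.1]{Ren}, which bounds the supports of $Kh(T(n,n))$ and
$Kh(T(n+1,n))$ by two staircase functions and is proved by a long induction. From
this it constructs, following \cite[Section~6.11]{RW}, a cobordism map for
surfaces in a punctured $\CP^2$. Finally, it shows that diffeomorphisms preserve
this map \cite[Lemma~3.3]{N1}, using either the Lee spectral sequence or skein
lasagna modules. In a later note, Nahm gave a shorter proof that the relevant
saddle map is injective, valid for cables of all negative knots
\cite[Lemma~5]{N2}. That proof compares the dimensions of Khovanov and Lee
homology along a four-parameter family of links, and it quotes a case analysis of
their resolutions from \cite{Tag,RW}.

We make two changes. First, we keep track of a kernel instead of a map. A class
that has been killed in a collar of $\partial X$ stays killed whatever the disk
does further inside, so invariance under diffeomorphisms follows at once from
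invariance under isotopies. Second, we collapse the bigrading to the single
grading $5h-3q+2\writhe$, where $\writhe$ is the writhe. In this grading, the
closure of the full twist on $n$ strands has no homology above degree $n+2$. This
inequality has a short inductive proof, and the slack in the induction gives the
injectivity needed for invariance under isotopies.

Several ideas come from earlier work. Removing the crossings of a torus link one
at a time is Sto\v{s}i\'c's induction scheme \cite{Sto1,Sto2}, which is also used
in \cite{Tag,Ren,RW,N2}. The framed, unoriented form of the skein sequence goes
back to Viro \cite{Vir}. The statement of Lemma~\ref{lem:inj} is contained in
\cite[Theorem~2.1]{Ren}; only its proof is new. The reduction of an isotopy to
finger moves follows \cite{MN} and \cite[Section~3.1]{N1}, and collars are used
in a similar way in \cite[Lemma~4.7]{MWW} and \cite[Lemma~3.3]{N1}.

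We do not redo the computations that concern the particular examples. These are
Hayden and Sundberg's evaluation of the two disks on a Khovanov class, Nahm's
handle diagrams, and Nahm's computer verification that $\partial W_k$ has no
symmetries. They are stated in Section~\ref{sec:examples}, and we claim no
simplification of them. The last is used only to pass from diffeomorphisms with
prescribed boundary values to arbitrary ones.

\begin{question}
Can this last step be carried out without a computer?
\end{question}

\subsection*{Conventions}

Surfaces are smooth, oriented and properly embedded, and \emph{rel $\partial$}
means that the boundary is fixed pointwise. We write $U$ for a split unknot.

Khovanov homology $Kh^{h,q}$ has coefficients in $\Q$, and the generators $1,x$
of $Kh(U)$ have quantum degrees $1,-1$. A link cobordism
$C\subset[0,1]\times S^3$ induces a map of bidegree $(0,\chi(C))$. Up to sign,
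this map respects composition and depends only on the isotopy class of $C$
rel~$\partial$ \cite{Kho,Jac,MWW}.

As in \cite{HS}, we read a surface in $D^4$ as a movie that starts at the boundary
and runs inward. Thus a slice disk $\Sigma$ for $J$ induces
$Kh(\Sigma)\colon Kh(J)\to\Q$, which vanishes in all bidegrees other than
$(0,-1)$. This map is called $Kh(m(\Sigma))$ in \cite{N1}, which is why
$\overline{\CP^2}$ appears here in place of $\CP^2$.

\section{Mazur manifolds from slice disks}\label{sec:examples}

View $D^4$ as the unit ball of $\C^2$, and take as a model for $X$ its blow-up at
the origin,
\[
X=\{(p,\ell)\in D^4\times\CP^1 : p\in\ell\}.
\]
This is a disk bundle over the exceptional sphere $E=\{0\}\times\CP^1$, with
radius function $\rho(p,\ell)=|p|$. We have $X\setminus E=D^4\setminus\{0\}$, and
we identify each level $\{\rho=r\}$, $r>0$, with $S^3$ by scaling. A fiber of $X$
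meets each level in a Hopf fiber, and $n$ Hopf fibers form the positive torus link
$T(n,n)$.

Let $\Sigma$ be a slice disk for a knot $J$. Isotope it rel~$\partial$ so that it
agrees in $\frac12D^4$ with a complex line through the origin, with the complex
orientation. The \emph{blow-up} of $\Sigma$ is the closure $S$ of
$\Sigma\setminus\{0\}$ in $X$. It is a disk that meets $\{\rho\le\frac12\}$ in one
fiber. A disjoint push-off of $S$ projects to a disk in $D^4$ that meets $\Sigma$
once, positively. Hence $S$ induces the framing $+1$ on $J$, and its exterior
$X\setminus N(S)$ has boundary $S^3_1(J)$. Here $N$ denotes an open tubular
neighborhood.

For $k\ge1$, let $J_k$ and $\Sigma_k,\Sigma_k'$ be the knot and the two slice
disks of \cite[Example~3.6 and Figure~6]{HS}. Let $S_k,S_k'$ be the blow-ups, and
put
\[
W_k:=X\setminus N(S_k),\qquad W_k':=X\setminus N(S_k').
\]
The handle moves in \cite[Figure~4.1]{N1} turn this description into the Mazur
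diagrams of \cite[Figure~1.1]{N1}. In particular, $W_k$ and $W_k'$ are
contractible. We quote two computations about these examples.

\begin{fact}[{\cite[Example 3.6 and proof of Theorem 1.1]{HS}}]\label{fact:HS}
For each $k\ge1$, some class $\phi\in Kh(J_k)$ satisfies
$Kh(\Sigma_k)(\phi)=\pm1$ and $Kh(\Sigma_k')(\phi)=0$.
\end{fact}

\begin{fact}[{SnapPy computation, \cite[Appendix A]{N1}}]\label{fact:MCG}
For each $k\ge1$, every self-diffeomorphism of $S^3_1(J_k)$ is isotopic to the
identity. In particular, none reverses orientation.
\end{fact}

Fact~\ref{fact:HS} is proved in \cite{HS} over $\mathbb{Z}$, and so it holds over
$\Q$. Appendix~\ref{sec:mcg} describes the computation behind
Fact~\ref{fact:MCG}.

\section{Khovanov homology and disks in the blown-up ball}\label{sec:kh}

In Subsection~\ref{subsec:torus} we show that two elementary cobordisms between
torus links are injective in one bidegree. In Subsection~\ref{subsec:kernel} we
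deduce Theorem~\ref{thm:blowup}.

\subsection{A linear bound for torus links}\label{subsec:torus}

Let $D$ be an unoriented link diagram. A generator of its Khovanov complex is a
complete resolution whose circles are labeled by $1$ or $x$. If it has $r_0$
$0$-smoothings, $r_1$ $1$-smoothings, $v_1$ labels $1$ and $v_x$ labels $x$, give
it the \emph{degree}
\[
r_1-r_0+3(v_x-v_1).
\]
A saddle map raises $v_x-v_1$ by one, so the differential has degree $5$. Let
$H_i(D)$ be the homology in degree $i$, and let $M(D)$ be the largest $i$ with
$H_i(D)\ne0$.

Orient $D$ in any way, with $n_+$ positive and $n_-$ negative crossings. Then
$h=r_1-n_-$, $q=v_1-v_x+r_1+n_+-2n_-$ and $\writhe(D)=n_+-n_-$, so
\begin{equation}\label{eq:degree}
H_i(D)=\bigoplus_{5h-3q+2\writhe(D)=i}Kh^{h,q}(D).
\end{equation}
Therefore $M(D)-2\writhe(D)$ is an invariant of the oriented link. In particular,
$M(D)$ depends only on the blackboard framed link, and adding a curl of sign $\pm$
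changes it by $\pm2$. Adding a disjoint crossingless circle increases it by $3$.

Let $D_0$ and $D_1$ be the $0$- and $1$-smoothings of $D$ at one crossing. The
complex of $D_1$, with degrees raised by one, is a subcomplex of that of $D$. The
quotient is the complex of $D_0$, with degrees lowered by one. This gives the
skein exact sequence
\begin{equation}\label{eq:skein}
\cdots\to H_{i-1}(D)\to H_i(D_0)\xrightarrow{\text{saddle}}H_{i+3}(D_1)
\to H_{i+4}(D)\to H_{i+5}(D_0)\to\cdots,
\end{equation}
and hence the inequalities
\begin{align}
M(D_1)&\le\max\{M(D_0)+3,\ M(D)-1\},\label{eq:neg}\\
M(D)&\le\max\{M(D_0)-1,\ M(D_1)+1\}.\label{eq:pos}
\end{align}

Let $F_n=(\sigma_1\cdots\sigma_{n-1})^n=(\sigma_{n-1}\cdots\sigma_1)^n$ be the
positive full twist on $n$ strands. For $0\le j<n$, let
\[
D_{n,\pm j}:=\text{the closure of }F_n\,\sigma_1^{\pm1}\cdots\sigma_j^{\pm1},
\]
and let $D_{0,0}$ be the empty diagram. For $j\ge1$, let $C_{n,\pm j}$ be obtained
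from $D_{n,\pm j}$ by replacing the last letter $\sigma_j^{\pm1}$ with a cup and a
cap. At this last crossing, the pair ($0$-smoothing, $1$-smoothing) is
\[
(D_{n,j-1},\,C_{n,j})\ \text{ for }D_{n,j},\qquad
(C_{n,-j},\,D_{n,-(j-1)})\ \text{ for }D_{n,-j}.
\]

\begin{lem}\label{lem:bound}
If $|j|<n$, then $M(D_{n,j})\le n+2-j$. If $n\ge5$, then moreover
$M(D_{n,-1})\le n-3$.
\end{lem}

\begin{proof}
We induct on $n$. The first inequality holds for $D_{0,0}$ and $D_{1,0}$, where
$M$ is $0$ and $3$ respectively. Let $n\ge2$.

We begin with the diagrams $C_{n,\pm j}$. Carry the turnback at the end of the
word around the closure, and pull it through the full twist. As a framed tangle,
$F_n$ is a full twist of a ribbon containing all the strands, together with one
negative curl on each strand. So this move replaces $F_n$ by $F_{n-2}$ and leaves
two negative curls. If $j=1$, the cup and the cap now form a split circle, and the
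rest is $D_{n-2,0}$. If $j\ge2$, they turn $\sigma_{j-1}^{\pm1}$ into a curl of
sign $\pm$, and the rest is $D_{n-2,\pm(j-2)}$. Thus
\[
M(C_{n,\pm1})=M(D_{n-2,0})-1,\qquad
M(C_{n,\pm j})=M(D_{n-2,\pm(j-2)})-4\pm2\quad(j\ge2).
\]
By the induction hypothesis,
\begin{equation}\label{eq:turnback}
M(C_{n,\pm1})\le n-1,\qquad M(C_{n,j})\le n-j,\qquad
M(C_{n,-j})\le n+j-8\qquad(j\ge2).
\end{equation}

Now we go through $D_{n,-(n-1)},\dots,D_{n,n-1}$ in order. The first of these is
the closure of a braid equal to $(\sigma_{n-1}\cdots\sigma_1)^{n-1}$, so it is a
diagram of $T(n,n-1)$ with writhe $(n-1)^2$. The diagram $D_{n-1,n-2}$ represents
the same knot $T(n-1,n)$, and its writhe $n(n-2)$ is smaller by one. Hence, by the
induction hypothesis,
\[
M(D_{n,-(n-1)})=M(D_{n-1,n-2})+2\le5.
\]
For $2\le j<n$, \eqref{eq:neg} and \eqref{eq:turnback} give
$M(D_{n,-(j-1)})\le\max\{n+j-5,\ M(D_{n,-j})-1\}$. Descending from $j=n-1$, we
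obtain
\[
M(D_{n,-j})\le j+\max\{n-4,\ 6-n\}\qquad(1\le j<n).
\]
The right side is at most $n+2+j$ since $n\ge2$, and it equals $n-3$ if $j=1$ and
$n\ge5$. One more application of \eqref{eq:neg} gives
\[
M(D_{n,0})\le\max\{M(C_{n,-1})+3,\ M(D_{n,-1})-1\}\le n+2.
\]
Finally, for $j=1,\dots,n-1$ in turn, \eqref{eq:pos} and \eqref{eq:turnback} give
\[
M(D_{n,j})\le\max\{M(D_{n,j-1})-1,\ n-j+1\}\le n+2-j.\qedhere
\]
\end{proof}

For odd $n$, let $T_n$ denote a union of $n$ Hopf fibers, of which $(n+1)/2$ are
oriented positively and $(n-1)/2$ negatively. Choose two oppositely oriented
components of $T_{n+2}$. Join their base points by an embedded arc in $\CP^1$ that
misses the other base points. The fibers over the arc form an annulus, and cutting
this annulus along a spanning arc leaves a disk disjoint from the other $n$
components. Let $U$ be the boundary of this disk. Capping off $U$, or undoing the
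cut, gives a death and a saddle cobordism
\[
d\colon T_n\sqcup U\to T_n,\qquad s\colon T_n\sqcup U\to T_{n+2}.
\]

\begin{lem}\label{lem:inj}
For every odd $n\ge1$, both $Kh(d)$ and $Kh(s)$ are injective on
$Kh^{0,-n-1}(T_n\sqcup U)$.
\end{lem}

\begin{proof}
The link $T_n$ has the diagram $D_{n,0}$, with strands oriented by signs
$\epsilon_1,\dots,\epsilon_n$ whose sum is $1$. Any two strands cross twice, so
the writhe is $\sum_{a\ne b}\epsilon_a\epsilon_b=1-n$. By \eqref{eq:degree},
$Kh^{0,-n-2}(T_n)$ lies in degree $n+8$, and so it vanishes by
Lemma~\ref{lem:bound}. Therefore
\[
Kh^{0,-n-1}(T_n\sqcup U)=Kh^{0,-n}(T_n)\otimes x,
\]
and $Kh(d)$ is injective on this space, since it sends $y\otimes x$ to $\pm y$.

For $s$, move the $n+2$ base points onto a segment by an isotopy of $\CP^1$, so
that the arc becomes the part of the segment between the first two. This isotopy
lifts to $S^3$. The fibers over the segment form a band with one full twist, so
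$s$ becomes the saddle $C_{n+2,-1}\to D_{n+2,0}$ in the sequence \eqref{eq:skein}
for $D=D_{n+2,-1}$. Both of its ends have writhe $-n-1$, so
$Kh^{0,-n-1}(T_n\sqcup U)$ lies in $H_{n+1}(C_{n+2,-1})$. By exactness, it
suffices to show that
\[
H_n(D_{n+2,-1})=0.
\]
For $n\ge3$, this holds because $M(D_{n+2,-1})\le n-1$ by Lemma~\ref{lem:bound}.

For $n=1$, the braid $F_3\sigma_1^{-1}=\sigma_1\sigma_2\sigma_1^2\sigma_2$ is
conjugate to $\sigma_1^4\sigma_2$, so $D_{3,-1}$ is a diagram of the positive link
$T(2,4)$ with writhe $5$. The rational Khovanov homology of $T(2,4)$ is supported
in the bidegrees
\[
(0,2),\ (0,4),\ (2,6),\ (3,10),\ (4,10),\ (4,12)
\]
\cite[Section~6.2]{Kho}. By \eqref{eq:degree}, these have degrees
$4,-2,2,-5,0,-6$. Hence $H_1(D_{3,-1})=0$.
\end{proof}

\subsection{A kernel argument}\label{subsec:kernel}

Fix a knot $J\subset\partial X$, and let $S\subset X$ be a disk with boundary $J$.
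If $S$ is transverse to the level $\{\rho=r\}$, then $S\cap\{\rho\ge r\}$ is a
link cobordism in $[r,1]\times S^3$. Read it inward, and put
\[
K_r(S):=\ker\bigl(Kh^{0,-1}(J)\to Kh(S\cap\{\rho=r\})\bigr).
\]
Functoriality gives two properties.
\begin{enumerate}
\item[(a)] If $r'<r$, then $K_r(S)\subset K_{r'}(S)$. Equality holds if $\rho|_S$
has no critical value in $[r',r]$.
\item[(b)] $K_r(S)$ is unchanged by an isotopy of $S$ rel~$\partial$ that stays
transverse to $\{\rho=r\}$. Indeed, up to isotopy rel~$\partial$, the cobordism
changes by composition with the trace of a link isotopy, and such a trace induces
an isomorphism.
\end{enumerate}

Call $S$ \emph{admissible} if it is transverse to $E$ and $S\cdot E=1$. In that
case $\rho|_S$ has no small positive critical values, and by (a) we may define
\[
K(S):=K_r(S)\quad\text{for all sufficiently small }r>0.
\]

\begin{lem}\label{lem:isotopy}
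If two admissible disks $S,S'$ are isotopic rel~$\partial$, then $K(S)=K(S')$.
\end{lem}

\begin{proof}
Along an isotopy through admissible disks, one small $r$ works at all times by
compactness, so $K$ is constant by (b). In particular, $K$ is unchanged by ambient
isotopies rel~$\partial$ that preserve $E$.

A generic isotopy $(S_t)$ is admissible except at finitely many times, at each of
which a finger move or a Whitney move creates or cancels two intersections with
$E$ (compare \cite[Chapter~1]{FQ}). It suffices to treat one finger move,
occurring at $t=0$. Up to ambient isotopy preserving $E$, it has the standard
local form\footnote{Near the tangency, write $S_t$ as a graph
$\operatorname{Im}z=a_t(u,v)$, $\operatorname{Im}w=b_t(u)+vc_t(u,v)$ over
$(u,v)=(\operatorname{Re}z,\operatorname{Re}w)$. Subtracting $a_t$ from
$\operatorname{Im}z$ and $vc_t$ from $\operatorname{Im}w$ preserves $E$. By
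genericity and the Morse lemma, $b_t$ becomes $\pm(u^2-t)$ after reparametrizing
$u$ and $t$.}
\begin{equation}\label{eq:finger}
\{(z,w)=(u,\ v+i(u^2-t)) : u,v\in\mathbb{R}\}
\end{equation}
in a chart with complex coordinates $(z,w)$ in which $E=\{w=0\}$. This model is
symmetric under $z\mapsto\bar z$ and $w\mapsto-\bar w$, so we may choose the
orientations of both coordinates freely. By uniqueness of tubular neighborhoods,
after a further ambient isotopy preserving $E$, we may assume that $z$ is the
bundle projection and $w$ is a unitary fiber coordinate, so that $\rho=|w|$. We
may also assume that the other sheets of $S_t$ near $E$ are fibers. Their number
$n$ is odd, and they meet each small level in $T_n$.

Choose $0<\delta<\varepsilon$ so small that, for $|t|\le\delta$, the part of $S_t$
in $\{\rho\le\varepsilon\}$ consists of these $n$ fibers and a piece of
\eqref{eq:finger}. Let $A$ be the annulus of Hopf fibers over a short interval of
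the real $z$-axis, with coordinates $(u,\theta)$, where $\theta=\arg w$. It is
disjoint from $T_n$. The sheet \eqref{eq:finger} meets the level $\{\rho=r\}$ in
the boundary of the region
\[
\{(u,\theta)\in A : u^2\le t+r\sin\theta\}.
\]
For $r>|t|$ this region is a disk. So for $|t|\le\delta$, the disk $S_t$ meets
$\{\rho=\varepsilon\}$ transversely in $T_n\sqcup U$, and
$K_\varepsilon(S_{-\delta})=K_\varepsilon(S_\delta)$ by (b). The cobordism
$S_t\cap\{\rho\ge\varepsilon\}$ is a disk with $n+1$ holes. Its Euler
characteristic is $-n$, so it maps $Kh^{0,-1}(J)$ into
$Kh^{0,-n-1}(T_n\sqcup U)$.

Now let $r$ decrease from $\varepsilon$ toward $0$. For $t=-\delta$, the region
shrinks to a point and disappears; this is the cobordism $d$. For $t=\delta$, two
ends of the region meet, and it becomes an annulus whose boundary is isotopic in
$A$ to two fibers; this is the cobordism $s$. By Lemma~\ref{lem:inj}, neither
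cobordism enlarges the kernel. Hence
\[
K(S_{-\delta})=K_\varepsilon(S_{-\delta})=K_\varepsilon(S_\delta)=K(S_\delta).
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:blowup}]
The blow-up $S$ is admissible. The map $Kh(\Sigma)$ is the map of
$S\cap\{\rho\ge\frac12\}$ followed by the death of an unknot, and the latter is an
isomorphism $Kh^{0,-1}(U)\to\Q$. Thus
\[
K(S)=K_{1/2}(S)=\ker Kh(\Sigma)\cap Kh^{0,-1}(J),
\]
and likewise for $S'$. Since $Kh(\Sigma)$ and $Kh(\Sigma')$ vanish in all other
bidegrees, we must show that $K(S)=K(S')$.

Let $f\colon(X,S)\to(X,S')$ be a diffeomorphism rel~$\partial$. By uniqueness of
collars \cite[Section~8.1]{Hir}, $f$ is isotopic rel~$\partial$ to a
diffeomorphism $g$ that is the identity on $\{\rho\ge\frac12\}$. Perturb $g$ so
that this remains true and $g(S)$ is transverse to $E$. The disk $g(S)$ agrees
with $S$ on $\{\rho\ge\frac12\}$. It is also isotopic rel~$\partial$ to $S'$, and
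so it is admissible. By (a) and Lemma~\ref{lem:isotopy},
\[
K(S)=K_{1/2}(S)=K_{1/2}(g(S))\subset K(g(S))=K(S').
\]
The same argument applied to $f^{-1}$ gives the opposite inclusion.
\end{proof}

\section{Distinguishing the Mazur manifolds}\label{sec:proof}

It remains to pass from the disks to their exteriors. This standard step is as in
\cite[Section~4]{N1}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose the tubular neighborhoods of $S_k$ and $S_k'$ to agree over $J_k$. Both
disks induce the framing $+1$ on $J_k$, so there is an isomorphism of disk bundles
\[
\psi\colon(\overline N(S_k),S_k)\to(\overline N(S_k'),S_k')
\]
that is the identity over $J_k$. Together with the identity of
$S^3\setminus N(J_k)$, it determines a diffeomorphism
$\iota\colon\partial W_k\to\partial W_k'$. By Freedman's work \cite{Fre,FQ}, every
homeomorphism between the boundaries of two compact, contractible $4$-manifolds
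extends to a homeomorphism of the manifolds. Hence $W_k$ and $W_k'$ are
homeomorphic.

Suppose that $G\colon W_k\to W_k'$ is a diffeomorphism, with no assumption on
orientations. By Fact~\ref{fact:MCG}, the self-diffeomorphism
$\iota^{-1}\circ G|_{\partial W_k}$ of $\partial W_k\cong S^3_1(J_k)$ is isotopic
to the identity. After an isotopy of $G$, we may therefore assume that
$G|_{\partial W_k}=\iota$. Gluing $G$ to $\psi$, with the usual adjustment on a
collar of the seam, gives a diffeomorphism $(X,S_k)\to(X,S_k')$ rel~$\partial$. By
Theorem~\ref{thm:blowup}, $Kh(\Sigma_k)$ and $Kh(\Sigma_k')$ have the same kernel.
This contradicts Fact~\ref{fact:HS}.
\end{proof}

\appendix

\section{The mapping class group of the boundary}\label{sec:mcg}

For the reader's convenience, we describe what lies behind Fact~\ref{fact:MCG}.
The computation is Nahm's, and we have not rerun it. The code is in
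\cite[Appendix~A]{N1}, and the link diagrams are in the ancillary files cited
there.

Write $Y_k=S^3_1(J_k)$. The computation certifies, using interval arithmetic, that
$Y_k$ is hyperbolic and contains a closed geodesic $c_k$ with two properties: its
length singles it out among all closed geodesics, and $Y_k\setminus c_k$ is
hyperbolic with trivial isometry group. The manifolds $Y_k$ are the $1/k$ Dehn
fillings of a single cusped hyperbolic manifold. By \cite[Theorem~7.28]{FPS}, the
core of the filling serves as $c_k$ for all $k$ outside an explicit finite list,
and the remaining values are checked one at a time.

Given this, any isometry of $Y_k$ preserves $c_k$. By Mostow--Prasad rigidity, it
acts on $\pi_1(Y_k\setminus c_k)$ by an inner automorphism. It then acts in the
same way on the quotient $\pi_1(Y_k)$, and so it is the identity. Every
self-diffeomorphism of a closed hyperbolic $3$-manifold is isotopic to an isometry
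\cite{GMT}, and Fact~\ref{fact:MCG} follows.

\end{document}
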